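\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Ser}{\mathcal{S}}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Infinite log-concavity and eventual real-rootedness]
{Infinite log-concavity, eventual real-rootedness\\ and decidability}
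\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"and\'en proved that if $a_0+a_1z+\cdots+a_nz^n$ has positive coefficients and only real zeros, then all iterates of $\{a_k\}$ under the operator $a_k\mapsto a_k^2-a_{k-1}a_{k+1}$ are positive. We prove a converse. If the $a_k$ are algebraic numbers and all iterates are positive, then the generating polynomial of some iterate has only real zeros, unless the sequence is a rescaling of the positive fixed point of the operator. For integer sequences the only exceptions are the rescalings of $1,2,2,1$. It follows that infinite log-concavity of finite sequences of algebraic numbers is decidable, which answers a question of Medina and Straub. We also determine all finite real sequences, and all entire functions, with positive iterates. They are in explicit bijection with the log-concave ones, and the bijection turns the operator into entrywise squaring.
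\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Infinite log-concavity is an infinite system of polynomial inequalities, and it is known to hold for the coefficients of a polynomial with only negative zeros. The aim of this paper is to describe the solutions of the system, and to show that for integer sequences real zeros account for essentially all of them.

Let $a=\{a_k\}_{k=0}^n$ be a real sequence, extended by zero to all other indices, and let $\LL a=\{a_k^2-a_{k-1}a_{k+1}\}_{k=0}^n$. Following Boros and Moll \cite{BM}, we call $a$ \emph{infinitely log-concave} if $\LL^ma$ is non-negative for every $m\geq 0$. It is \emph{strictly} infinitely log-concave if every $\LL^m a$ is positive. A finite sequence is \emph{real-rooted} if $\sum_k a_kz^k$ has only real zeros. The following was conjectured by Fisk, McNamara--Sagan and Stanley.

\begin{theorem}[Br\"and\'en \cite{Br}]\label{branden}
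If a finite sequence $a$ is positive and real-rooted, then so is $\LL a$.
\end{theorem}

A second criterion is due to Craven and Csordas \cite{CC} and to McNamara and Sagan \cite{MS}. Say that $a$ is \emph{$r$-factor log-concave} if $a_k^2\geq ra_{k-1}a_{k+1}$ for all $k$. For non-negative sequences and $r\geq r_0=(3+\sqrt5)/2$, this property is preserved by $\LL$. Explicit regions of infinitely log-concave sequences were found by Uminsky and Yeats \cite{UY}. Several particular families are now settled, among them the columns of Pascal's triangle \cite{BC}, the Boros--Moll sequences \cite{XZ} and the Taylor coefficients of the Riemann $\xi$-function \cite{LM}, and a general analytic criterion is given in \cite{XZZ}. All these criteria are only sufficient. Medina and Straub \cite[Section 3]{MeS} raised the following problem.

\begin{problem}\label{decide}
Is there an algorithm that decides whether a given finite sequence is infinitely log-concave?
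\end{problem}

One may iterate $\LL$ until a negative entry appears or one of the two criteria applies, but this need not stop. Indeed, $\LL$ fixes the sequence $s^{(n)}$ given by
\begin{equation}\label{sine}
s^{(n)}_k=\frac{\sin (k+1)\theta\,\sin (k+2)\theta}{\sin\theta\,\sin2\theta},\qquad \theta=\frac{\pi}{n+3},\quad 0\leq k\leq n .
\end{equation}
These fixed points were found in \cite{MeS}; see also the examples of Z.~Liu described in \cite[Section 2.1]{XZZ}. A \emph{rescaling} of $a$ is a sequence $\{Cq^ka_k\}$ with $C,q>0$. Its image under $\LL$ is $\{C^2q^{2k}(\LL a)_k\}$. Our main theorem says that among algebraic sequences with positive iterates, the rescalings of $s^{(n)}$ are the only obstacle.

\begin{theorem}\label{main}
Let $a=\{a_k\}_{k=0}^n$ be a finite sequence of positive algebraic numbers which is not a rescaling of $s^{(n)}$. The following are equivalent.
\begin{itemize}
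\item[(i)] $a$ is strictly infinitely log-concave;
\item[(ii)] For some $m$, the sequences $a,\LL a,\ldots,\LL^ma$ are positive and $\LL^ma$ is real-rooted;
\item[(iii)] For each $r>1$ there is an $m$ such that $a,\LL a,\ldots,\LL^ma$ are positive and $\LL^ma$ is $r$-factor log-concave.
\end{itemize}
\end{theorem}

If $n\geq2$, a rescaling of $s^{(n)}$ can be rational only when $\cos 2\theta$ is rational, that is, when $n=3$. Thus every strictly infinitely log-concave finite integer sequence has a real-rooted iterate, apart from the rescalings of $s^{(3)}=\{1,2,2,1\}$.

The proof has an analytic and an arithmetic part. In Section \ref{param} we show that $a\mapsto\lim_m(\LL^ma)^{1/2^m}$ is a bijection from the strictly infinitely log-concave sequences onto the positive log-concave ones. This holds for finite real sequences and for Taylor coefficients of entire functions. In Section \ref{asym} we deduce that the eventually real-rooted sequences form the interior of the region of strict infinite log-concavity. The main difficulty is then to show that the rest of the region contains no algebraic points other than rescalings of $s^{(n)}$. In Section \ref{mahler} we prove that such a point would force certain coefficients in the asymptotic expansion of its iterates to be algebraic integers, and in Section \ref{cong} we show that they cannot all be.

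In Section \ref{appl} we allow the iterates to have zero entries, and solve Problem \ref{decide} for sequences of real algebraic numbers.

\section{A parametrization of strictly infinitely log-concave sequences}\label{param}
In this section $n\in\NN\cup\{\infty\}$. Products, powers, limits and inequalities of sequences are understood entrywise. Let $\EE_n$ be the set of positive sequences $\{a_k\}_{k=0}^n$ whose generating function is entire; the last condition is vacuous for finite $n$. Let $\CC_n$ and $\II_n$ be the sets of log-concave and of strictly infinitely log-concave members of $\EE_n$, respectively. Since $\LL a\leq a^2$ for positive $a$, the operator $\LL$ maps $\II_n$ into itself. For a positive sequence $a$ we write
$$
x_k(a)=\frac{a_{k-1}a_{k+1}}{a_k^2},\qquad\mbox{so that}\qquad (\LL a)_k=a_k^2\big(1-x_k(a)\big).
$$

Let $s=s^{(n)}$, where $s^{(\infty)}_k=\binom{k+2}2$ is the limit of \eqref{sine} as $\theta\to0$. The product formula for sines gives
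\begin{equation}\label{fix}
s_k-1=\frac{\sin k\theta\,\sin(k+3)\theta}{\sin\theta\,\sin2\theta},\qquad\mbox{and hence}\qquad s_{k-1}s_{k+1}=s_k(s_k-1).
\end{equation}
Thus $\LL s=s$. Moreover $1\leq s_k\leq 3^k$, since $s$ is log-concave with $s_0=1$ and $s_1\leq 3$.

The operator $\LL$ does not preserve order, but its inverse does.

\begin{lemma}\label{compare}
Let $a,b\in\EE_n$, and suppose that $\LL b$ is positive. If $\LL a\leq\LL b$, then $a\leq b$.
\end{lemma}
\begin{proof}
Put $w_k=a_k/b_k$. The hypotheses say that $0<1-x_k(b)\leq1$ and
\begin{equation}\label{wk}
x_k(a)\geq 1-w_k^{-2}\big(1-x_k(b)\big).
\end{equation}
If $w_k>1$, then \eqref{wk} gives $x_k(a)>x_k(b)$. This means that $0<k<n$ and $w_{k+1}/w_k>w_k/w_{k-1}$.

Suppose that $j$ is the least index with $w_j>1$. Then $w_j/w_{j-1}>1$, and by induction $n=\infty$ and $w_k$ grows at least geometrically for $k\geq j$. By \eqref{wk},
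$$
\frac{a_{k+1}}{a_k}=\frac{a_j}{a_{j-1}}\prod_{i=j}^kx_i(a)\geq\frac{a_j}{a_{j-1}}\prod_{i=j}^\infty(1-w_i^{-2})>0
$$
for all $k\geq j$. Hence $\sum a_kz^k$ is not entire, a contradiction.
\end{proof}

For a positive log-concave sequence $c$, define nested radicals by $\Psi_0(c)=c$ and
\begin{equation}\label{radical}
\Psi_{i+1}(c)_k=\sqrt{\Psi_i(c^2)_k+\Psi_i(c)_{k-1}\Psi_i(c)_{k+1}},\qquad 0\leq k\leq n.
\end{equation}
Induction on $i$, for all $c$ at once, shows that $\Psi_i(c)\leq\Psi_{i+1}(c)\leq sc$. For the upper bound one uses
$$
s_kc_k^2+s_{k-1}s_{k+1}c_{k-1}c_{k+1}\leq s_k^2c_k^2,
$$
which follows from \eqref{fix}. Hence $\Psi(c)=\lim_i\Psi_i(c)$ exists, and
\begin{equation}\label{psi}
\LL\Psi(c)=\Psi(c^2)\qquad\mbox{and}\qquad c\leq\Psi(c)\leq sc .
\end{equation}
The limit $\hat a$ in the next theorem is modeled on the Green functions and B\"ottcher coordinates of complex dynamics, see e.g. \cite{HP}.

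\begin{theorem}\label{bijection}
The map $\Psi$ is a bijection from $\CC_n$ onto $\II_n$. Its inverse is
$$
a\longmapsto\hat a=\lim_{m\to\infty}(\LL^ma)^{1/2^m},
$$
and for all $a\in\II_n$ and $m\in\NN$,
\begin{equation}\label{sandwich}
\hat a^{\,2^m}\leq\LL^ma\leq s\,\hat a^{\,2^m}.
\end{equation}
\end{theorem}
\begin{proof}
Let $c\in\CC_n$ and $a=\Psi(c)$. By \eqref{psi} we have $c^{2^m}\leq\LL^ma\leq sc^{2^m}$ for all $m$. Hence $a\in\II_n$ and $\hat a=c$.

Now let $a$ be any member of $\II_n$. The sequences $c^{(m)}=(\LL^ma)^{1/2^m}$ belong to $\CC_n$ and decrease with $m$, so they have a log-concave limit $\hat a\leq a$. By \eqref{psi}, $\LL^ma\leq\LL^m\Psi(c^{(m)})$. Applying Lemma \ref{compare} $m$ times gives $a\leq\Psi(c^{(m)})\leq sc^{(m)}$. Thus $\hat a\leq a\leq s\hat a$, and in particular $\hat a\in\CC_n$. The same inequalities for $\LL^m a$ in place of $a$ are \eqref{sandwich}.

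It remains to prove that $\hat a$ determines $a$. If $a,b\in\II_n$ and $\hat a=\hat b$, then \eqref{sandwich} and $s_k\leq3^k$ yield
$$
\LL^ma\leq s\,\LL^mb\leq\LL^m\{3^{k/2^m}b_k\}.
$$
By Lemma \ref{compare}, $a_k\leq3^{k/2^m}b_k$ for all $m$. Hence $a\leq b$, and $a=b$ by symmetry.
\end{proof}

As a first consequence we obtain an analog of Newton's inequalities. For finite $n$ it is sharp at every index, since $s\in\II_n$.

\begin{proposition}\label{newton}
If $a\in\II_n$, then $\{a_k/s_k\}_{k=0}^n$ is log-concave.
\end{proposition}
\begin{proof}
Let $c=\hat a$. Sums, products and square roots of log-convex functions are log-convex, so by \eqref{radical} each function $t\mapsto\Psi(c^t)_k$ is log-convex for $t\geq0$. Hence $a^2\leq\Psi(c^0)\Psi(c^2)\leq s\,\LL a$. In other words, $x_k(a)\leq1-1/s_k=x_k(s)$.
\end{proof}

\section{Asymptotics of the iterates and the location of zeros}\label{asym}
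In Sections \ref{asym}--\ref{cong} we assume $2\leq n<\infty$. Let $a\in\II_n$, and rescale it so that $a_0=a_n=1$. Put
$$
G_k=\log\hat a_k\quad(0\leq k\leq n)\qquad\mbox{and}\qquad g_k=2G_k-G_{k-1}-G_{k+1}\quad(0<k<n).
$$
Then $G_0=G_n=0$ and $g_k\geq0$. An index $k$ with $g_k>0$ is called an \emph{inner vertex}. The \emph{vertices} are $0$, $n$ and the inner vertices. An interval $[i,i+\ell]$ between consecutive vertices is an \emph{edge} of length $\ell$. Define a sequence $p$ by placing a fixed point of $\LL$ on each edge:
$$
p_{i+k}=s^{(\ell)}_k,\qquad 0\leq k\leq\ell .
$$
Thus $p_k=1$ at the vertices, while elsewhere $p_k>1$ and $p_{k-1}p_{k+1}=p_k(p_k-1)$. The $p_k$ are algebraic integers, since \eqref{sine} is a root of unity times a Gaussian binomial coefficient evaluated at a root of unity.

\begin{lemma}\label{expansion}
Let $y=(y_j)$ be variables indexed by the inner vertices. There are power series $\beta_0,\ldots,\beta_n$ in $y$, with $\beta_0=\beta_n=0$, and an integer $M\geq1$ with the following properties.
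\begin{itemize}
\item[(i)] The $\beta_k$ converge near the origin and have no constant term;
\item[(ii)] Their coefficients lie in $\QQ(p_0,\ldots,p_n)$, and those of total degree $d$ become algebraic integers when multiplied by $M^{2d}$;
\item[(iii)] For all large $t$, the sequence $\Psi(\hat a^{\,t})$ is equal to $A(t)$, where
$$
A_k(t)=p_ke^{G_kt}\big(1+\beta_k(y)\big),\qquad y_j=e^{-g_jt}.
$$
\end{itemize}
In particular $\LL A(t)=A(2t)$, and $\LL^ma=A(2^m)$ for all large $m$.
\end{lemma}
\begin{proof}
Set $y_k=1$ when $k$ is not a vertex. The equation $\LL A(t)=A(2t)$ will hold if
$$
1+\beta_k(y^2)=p_k(1+\beta_k)^2-y_k\frac{p_{k-1}p_{k+1}}{p_k}(1+\beta_{k-1})(1+\beta_{k+1}),\qquad 0<k<n .
$$
The constant terms cancel, and the system takes the form $J\beta=\beta(y^2)+Q(y,\beta)$. Here
$$
(J\beta)_k=2p_k\beta_k-(p_k-1)(\beta_{k-1}+\beta_{k+1}),
$$
and $Q$ is a polynomial map in which each monomial either contains one of the variables $y_j$ or is quadratic in $\beta$. In the maximum norm, $\|J\beta\|\geq2\|\beta\|$.

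Consider the holomorphic maps $\beta$ on the polydisc $\|y\|<\varepsilon^2$ with $\beta(0)=0$ and $\sup\|\beta\|\leq\varepsilon$. On this set $Q(y,\beta)$ has size $O(\varepsilon^2)$ and Lipschitz constant $O(\varepsilon)$. For small $\varepsilon$ the map $\beta\mapsto J^{-1}(\beta(y^2)+Q(y,\beta))$ is therefore a contraction of the set into itself. Its fixed point solves the system and satisfies (i).

The fixed point equation expresses the terms of degree $d$ of $\beta$ through terms of lower degree. Let $M$ be a common denominator for the entries of $J^{-1}$ and the coefficients of $J^{-1}Q$. If $M^{2e-1}$ clears the denominators of $\beta$ in each degree $1\leq e<d$, then $M^{2d-2}$ clears those of $\beta(y^2)$, and of each monomial of $Q(y,\beta)$, in degree $d$. Hence $M^{2d-1}$ clears the denominators of $\beta$ in degree $d$, and (ii) follows.

For all large $t$ the sequences $\LL^mA(t)=A(2^mt)$ are positive, and their $2^m$th roots tend to $\hat a^{\,t}$. Theorem \ref{bijection} now gives (iii).
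\end{proof}

We need the following classical criterion, see \cite{Hu}.

\begin{theorem}[Hutchinson]\label{hutch}
A finite positive sequence which is $4$-factor log-concave is real-rooted.
\end{theorem}

\begin{theorem}\label{interior}
Let $a\in\II_n$. The following are equivalent.
\begin{itemize}
\item[(i)] $\hat a_k^2>\hat a_{k-1}\hat a_{k+1}$ for all $0<k<n$, that is, all edges have length one;
\item[(ii)] $x_k(\LL^ma)\to0$ as $m\to\infty$, for each $k$;
\item[(iii)] $\LL^ma$ is real-rooted for some $m$;
\item[(iv)] $a$ is an interior point of $\II_n\subset\RR^{n+1}$.
\end{itemize}
The sequences satisfying these conditions are dense in $\II_n$.
\end{theorem}
\begin{proof}
All four conditions are invariant under rescaling. The implication (i) $\Rightarrow$ (ii) follows from \eqref{sandwich}, and (ii) $\Rightarrow$ (iii) from Theorem \ref{hutch}.

Assume (iii), and suppose that $[i,i+\ell]$ is an edge with $\ell\geq2$. Let $k\mapsto L_k$ be the affine function that agrees with $G$ on this edge. Then $G_k<L_k$ off the edge, so by Lemma \ref{expansion},
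$$
\lim_{m\to\infty}\sum_{k=0}^ne^{-2^mL_k}(\LL^ma)_kz^k=z^i\sum_{k=0}^\ell s_k^{(\ell)}z^k .
$$
By Theorem \ref{branden} and Hurwitz' theorem, $s^{(\ell)}$ is real-rooted. Newton's inequality then gives $x_1(s^{(\ell)})\leq(\ell-1)/(2\ell)$. But $x_1(s^{(\ell)})=1-1/s_1^{(\ell)}$, which equals $(3-\sqrt5)/2>1/4$ for $\ell=2$ and is at least $1/2$ for $\ell\geq3$. This proves (iii) $\Rightarrow$ (i).

By \eqref{sandwich}, $\log\hat a$ is a uniform limit of continuous functions on $\II_n$. By \eqref{radical}, $\Psi$ is order preserving and homogeneous of degree one, and hence continuous. So $\Psi:\CC_n\to\II_n$ is a homeomorphism, and by invariance of domain it maps the interior of $\CC_n$ onto that of $\II_n$. The interior of $\CC_n$ consists of the strictly log-concave sequences, and it is dense in $\CC_n$. This gives (i) $\Leftrightarrow$ (iv) and the last assertion.
\end{proof}

\section{Mahler's method and an integrality theorem}\label{mahler}
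We keep the notation of Section \ref{asym}. Until the end of the proof of Lemma \ref{even} we assume that
\begin{equation}\label{standing}
\mbox{$a\in\II_n$ has algebraic entries, $a_0=a_n=1$, and there is an inner vertex.}
\end{equation}
Let $\KK\subset\RR$ be the number field generated by the $a_k$ and the $p_k$, and let $\OO$ be its ring of integers. The numbers $G_k$ generate a group $\Lambda\subset\RR$, which is free of some rank $D\geq1$.

Let $\Ser$ be the field of formal series $r=\sum_{\lambda\in\Lambda}r_\lambda e^{\lambda t}$, with $r_\lambda\in\KK$, that have only finitely many non-zero terms with $\lambda\geq T$, for each $T\in\RR$. For $r\neq0$, let $\deg r$ be the largest exponent that occurs in $r$, and let $\lc r$ be its coefficient. We put $\lc 0=0$. The substitution $t\mapsto2t$ is a $\KK$-linear field embedding $\sigma:\Ser\to\Ser$. By Lemma \ref{expansion} we may regard the $A_k$ as elements of $\Ser$, and then
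$$
\sigma A=\LL A .
$$
Hence $\sigma$ maps the field $F=\KK(A_1,\ldots,A_{n-1})$ into itself.

The next lemma is an instance of Mahler's method \cite{Ma,Ni}. The method was applied to B\"ottcher coordinates by Becker and Bergweiler \cite{BB}, and related algebraicity criteria for analytic germs are proved by Xie \cite{Xi}.

\begin{lemma}\label{trdeg}
The transcendence degree of $F$ over $\KK$ is $D$.
\end{lemma}
\begin{proof}
Series whose degrees are linearly independent over $\QQ$ are algebraically independent, so the transcendence degree is at least $D$. Suppose that it is larger, and fix $L>0$. The series $P(A)$, where $P$ runs over the polynomials over $\KK$ of degree at most $N$, form a vector space of dimension at least $\binom{N+D+1}{D+1}$. Their exponents have the form
\begin{equation}\label{exponents}
\sum_k\alpha_kG_k-\sum_j\nu_jg_j,\qquad \alpha_k,\nu_j\in\NN,\quad\sum_k\alpha_k\leq N,
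\end{equation}
where $j$ runs over the inner vertices. If such an exponent is at least $-LN$, then $\sum_j\nu_j=O(N)$. Since $\Lambda\cong\ZZ^D$, there are only $O(N^D)$ such exponents. For large $N$ we can therefore find a polynomial $P$ over $\OO$, of degree at most $N$, such that $P(A)\neq0$ and $\deg P(A)<-LN$.

The series $P(A)$ converges absolutely for large $t$, so it is asymptotic to its leading term. Hence $\gamma_m=P(\LL^ma)$ satisfies
$$
0<|\gamma_m|<e^{-LN2^m}\qquad\mbox{for all large }m .
$$
Choose an integer $q\geq1$ such that all $qa_k\in\OO$, and let $B\geq q$ bound the absolute values of their conjugates. The entries of $q^{2^m}\LL^ma=\LL^m(qa)$ lie in $\OO$, and their conjugates are bounded by $(2B)^{2^m}$. Thus $q^{N2^m}\gamma_m$ is a non-zero element of $\OO$ whose conjugates are bounded by $C_P(2B)^{N2^m}$, where $C_P$ does not depend on $m$. Its norm has absolute value at least one. Letting $m\to\infty$ we obtain $L\leq[\KK:\QQ]\log(2B)$. Since $L$ was arbitrary, this is a contradiction.
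\end{proof}

Lemma \ref{trdeg} provides a $D$-dimensional variety on which $\LL$ acts. Let $X_0$ be the Zariski closure of the point $(A_0:\cdots:A_n)$ in $\mathbb{P}^n_\OO$, with homogeneous coordinates $z_0,\ldots,z_n$, and let $X$ be its normalization. Then $X$ is finite over $X_0$, flat and projective over $\OO$, and has function field $F$. All fibers of $X$ over $\OO$ have pure dimension $D$. The prime divisors of $X$ are either \emph{vertical}, that is, components of closed fibers, or \emph{horizontal}, that is, closures of prime divisors of the generic fiber.

Over any field, the equations $(\LL z)_k=0$ force $z_0=0$, then $z_1=0$, and so on. Hence $\LL$ is a finite endomorphism of $\mathbb{P}^n_\OO$. Since $\LL A=\sigma A$, it maps $X_0$ onto itself, and lifts to a finite surjective morphism $f:X\to X$ that induces $\sigma$ on $F$. Let $H$ be the divisor of $z_0$ on $X$. It is effective and ample, and $f^*H=2H$ because $(\LL z)_0=z_0^2$.

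We use three standard facts. For the first two see \cite[Sections 1.4, 2.3, 2.5 and 20.1]{Fu}. The third is Serre's finiteness theorem, see \cite[Section 2.3]{EGA}.
\begin{itemize}
\item[(a)] Let $h$ be a finite surjective endomorphism of an integral projective variety of dimension $d$ over a field. If $h$ pulls back an ample line bundle to its $e$th power, then $h$ has degree $e^d$. In particular, $[F:\sigma F]=2^D$.
\item[(b)] For $r\in F^*$, let $\Nm r=\sigma^{-1}(N_{F/\sigma F}\,r)$. Then $\dv\Nm r=f_*\dv r$. Also $f_*f^*H=2^DH$, so that $f_*H=2^{D-1}H$.
\item[(c)] Let $\Gamma_d=\{r\in F^*:\dv r\geq-dH\}\cup\{0\}$. Then $\bigoplus_{d\geq0}\Gamma_d$ is a finitely generated graded module over $\OO[z_0,\ldots,z_n]$, where $z_k$ acts as multiplication by $A_k$.
\end{itemize}

The norm can be computed in $\Ser$. Each homomorphism $\chi:\Lambda\to\{\pm1\}$ defines an automorphism $r\mapsto r^\chi=\sum_\lambda\chi(\lambda)r_\lambda e^{\lambda t}$ of $\Ser$ which is the identity on $\sigma F$. These $2^D$ automorphisms are distinct on $F$, since the degrees of the $A_k$ generate $\Lambda$. By (a) they give all embeddings of $F$ over $\sigma F$. Hence $\sigma\Nm r=\prod_\chi r^\chi$, and
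\begin{equation}\label{norm}
\deg\Nm r=2^{D-1}\deg r\qquad\mbox{and}\qquad\lc\Nm r=\pm(\lc r)^{2^D}.
\end{equation}

Put $B_k=A_k/p_k$, so that $\lc B_k=1$. The number $p_k$ need not be a unit, but dividing by it creates no new poles.

\begin{lemma}\label{content}
$B_k\in\Gamma_1$ for all $0<k<n$.
\end{lemma}
\begin{proof}
Write $\dv B_k=U+W$, with $U$ horizontal and $W$ vertical. Since $B_k=z_k/(p_kz_0)$, we have $U\geq-H$. We show that $W=0$.

If $z_k=0$, then $(\LL z)_{k\pm1}=z_{k\pm1}^2$ and $(\LL z)_k=-z_{k-1}z_{k+1}$, so $(\LL^2z)_k=0$; compare the factorization of $\LL^2$ in \cite[Section 6]{MS}. Hence $f^2$ maps the finite set of horizontal prime divisors contained in $\{z_0z_k=0\}$ into itself. Furthermore $f$ permutes the components of each closed fiber. So there is an even $m>0$ such that $f^{2m}(Z)=f^m(Z)$ for each component $Z$ of $U$, and $f^m(Z)=Z$ for each component $Z$ of $W$. Applying (a) to $f^m$, in dimensions $D-1$ and $D$ respectively, gives
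$$
f^{2m}_*U=2^{m(D-1)}f_*^mU\qquad\mbox{and}\qquad f_*^mW=2^{mD}W .
$$
By (b), the function
$$
r=\Nm^{2m}(B_k)\big/\Nm^m(B_k)^{2^{m(D-1)}}
$$
has divisor $(2^{2mD}-2^{2mD-m})W$. Thus $r$ is regular on the generic fiber, which is normal and projective, and so $r$ is algebraic over $\KK$. A series which is algebraic over $\KK$ is constant. Therefore $r=\lc r=\pm1$ by \eqref{norm}, and $W=0$.
\end{proof}

\begin{theorem}\label{integral}
If $r\in\ZZ[B_1,\ldots,B_{n-1}]$, then $\lc r\in\OO$.
\end{theorem}
\begin{proof}
Let $r\neq0$. By Lemma \ref{content}, $r\in\Gamma_d$ for some $d$. Put $r_m=\Nm^mr$ and $e_m=2^{m(D-1)}$. By (b) and \eqref{norm},
$$
r_m\in\Gamma_{de_m},\qquad\deg r_m=e_m\deg r,\qquad\lc r_m=\pm(\lc r)^{2^me_m}.
$$
Choose finitely many homogeneous generators in (c), and let $w\neq0$ be a common denominator for them in $\OO[A_1,\ldots,A_{n-1}]$. Then $wr_m=P_m(A)$, where $P_m$ is a polynomial over $\OO$ of degree $O(e_m)$. Since $|\deg(wr_m)|=O(e_m)$, only terms \eqref{exponents} with $\sum_j\nu_j=O(e_m)$ contribute to the leading coefficient of $P_m(A)$. By Lemma \ref{expansion}(ii) there is an integer $C$ such that
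$$
M^{Ce_m}(\lc w)(\lc r)^{2^me_m}\in\OO\qquad\mbox{for all }m .
$$
Apply any non-archimedean valuation of $\KK$, divide by $2^me_m$ and let $m\to\infty$. It follows that $\lc r$ has non-negative valuation.
\end{proof}

\section{Congruences and a proof of Theorem \ref{main}}\label{cong}
We now show that Theorem \ref{integral} rules out edges of length greater than one. Write $r\sim r'$ if the series $r,r'$ have the same leading term or are both zero. We order the field $\Ser$ by declaring $r>0$ if $\lc r>0$.

Let $\delta_k=\log(1+\beta_k)\in\Ser$, so that $B_k=e^{G_kt}e^{\delta_k}$ and all exponents of $\delta_k$ are negative. If $\nu_0,\ldots,\nu_n$ are integers, then
\begin{equation}\label{P}
\sum_k\nu_kG_k=0\qquad\Longrightarrow\qquad\lc\Big(\sum_k\nu_k\delta_k\Big)\in\OO .
\end{equation}
Indeed, this is also the leading coefficient of $\prod_{\nu_k>0}B_k^{\nu_k}-\prod_{\nu_k<0}B_k^{-\nu_k}$, to which Theorem \ref{integral} applies.

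For $0<k<n$, define
$$
\phi_k=2\delta_k-\sigma\delta_k,\qquad\eta_k=\delta_{k-1}-2\delta_k+\delta_{k+1},\qquad\xi_k=\frac{p_{k-1}p_{k+1}}{p_k^2}\,e^{-g_kt},
$$
and put $\phi_0=\phi_n=\xi_0=\xi_n=0$. The equation $\sigma A=\LL A$ and the definitions give
\begin{equation}\label{basic}
e^{-\phi_k}=p_k(1-\xi_ke^{\eta_k})\qquad\mbox{and}\qquad\phi_{k-1}-2\phi_k+\phi_{k+1}=2\eta_k-\sigma\eta_k .
\end{equation}
Note that $2r-\sigma r\sim2r$ whenever $r$ has only negative exponents. If $k$ is not a vertex, then $\xi_k=1-1/p_k$, and $\phi_k\sim(p_k-1)\eta_k$ by \eqref{basic}. If $k$ is a vertex, then $\phi_k\sim\xi_k$. At an inner vertex between edges of lengths $\ell$ and $\ell'$ we have
$$
\xi_k=\kappa_\ell\kappa_{\ell'}e^{-g_kt},\qquad\mbox{where}\quad\kappa_\ell=s_1^{(\ell)}=1+2\cos\frac{2\pi}{\ell+3}.
$$
The numbers $\kappa_\ell$ are positive and strictly increasing in $\ell$, and their conjugates have absolute value less than $3$.

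Consider an edge $[i,i+\ell]$ with $\ell\geq2$, and write $s=s^{(\ell)}$. At least one of its endpoints is an inner vertex, so $\phi_i,\ldots,\phi_{i+\ell}$ are not all zero. Let $\mu$ be the largest exponent that occurs in these series. Let $u_k$ and $h_k$ be the coefficients of $e^{\mu t}$ in $\phi_{i+k}$ and $\eta_{i+k}$, respectively. For $0<k<\ell$, the series $\eta_{i+k}$ has no exponent above $\mu$, and $g_{i+k}=0$. Hence \eqref{P} and \eqref{basic} give
\begin{equation}\label{edge}
h_k\in\OO,\qquad u_k=(s_k-1)h_k,\qquad u_{k-1}+u_{k+1}=2s_kh_k,\qquad 0<k<\ell .
\end{equation}
In particular,
\begin{equation}\label{three}
u_{k-1}+u_{k+1}=\frac{2s_k}{s_k-1}\,u_k,\qquad 0<k<\ell .
\end{equation}
The factor on the right exceeds $2$, so a non-zero solution of \eqref{three} attains its maximal absolute value only at $k=0$ or $k=\ell$. Thus a solution is determined by its two boundary values, and $u_0,u_\ell$ are not both zero. We may write
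\begin{equation}\label{ends}
u_0=\kappa_\ell\kappa'\qquad\mbox{and}\qquad u_\ell=\kappa_\ell\kappa'',
\end{equation}
where each of $\kappa',\kappa''$ is either zero or equal to $\kappa_{\ell'}$, with $\ell'$ the length of the adjacent edge. All $u_k$ lie in $\OO$, and by \eqref{edge},
\begin{equation}\label{parity}
u_{k-1}\equiv u_{k+1}\pmod{2\OO},\qquad 0<k<\ell .
\end{equation}

Fix a $2$-adic valuation $v$ on the algebraic numbers, with $v(2)=1$. Recall that if $\omega$ is a root of unity of order $d\geq2$, then
\begin{equation}\label{cyclo}
v(1-\omega)=\begin{cases}2/d&\mbox{if $d$ is a power of two,}\\0&\mbox{otherwise.}\end{cases}
\end{equation}
Put $N=\ell+3$, $\theta=\pi/N$ and $\omega=e^{2\sqrt{-1}\,\theta}$. Then $v(2\sin j\theta)=v(1-\omega^j)$. Since $\kappa_\ell=\sin3\theta/\sin\theta$, we get for every $\ell\geq1$
\begin{equation}\label{vkappa}
v(\kappa_\ell)=\begin{cases}6/N&\mbox{if $N$ is three times a power of two,}\\0&\mbox{otherwise.}\end{cases}
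\end{equation}

\begin{lemma}\label{odd}
No edge has odd length $\ell\geq3$.
\end{lemma}
\begin{proof}
We first exclude $\ell=3$ and $\ell=9$, the two lengths for which $v(\kappa_\ell)>1/4$.

If $\ell=3$, then $s=\{1,2,2,1\}$, and \eqref{three} gives $15u_1=4u_0+u_3$. Let $\gamma=(4\kappa'+\kappa'')/15$. Both $2\gamma=u_1$ and $15\gamma$ lie in $\OO$, and hence so does $\gamma$. This is impossible, because $\gamma>0$ and all its conjugates have absolute value less than one.

If $\ell=9$, then
$$
(s_1,s_2,s_3,s_4)=(1+\sqrt3,\ 3+\sqrt3,\ 3+2\sqrt3,\ 4+2\sqrt3).
$$
The numbers $U_k=u_k+u_{9-k}$ satisfy \eqref{three}, and $U_4=U_5$. Solving downwards, we find
$$
(U_3,U_2,U_1,U_0)=U_4\cdot\left(\frac4{\sqrt3}-1,\ \frac{3\sqrt3-1}2,\ \frac{26}{\sqrt3}-11,\ \frac{51\sqrt3-25}6\right).
$$
By \eqref{ends}, $U_4=\gamma(\kappa'+\kappa'')$ with $\gamma=6(1+\sqrt3)/(51\sqrt3-25)$. The norm of $\gamma$ from $\QQ(\sqrt3)$ to $\QQ$ is $72/7178<1/36$, and the conjugates of $\kappa'+\kappa''$ have absolute value less than $6$. Thus $U_4$ is a non-zero algebraic integer whose norm has absolute value less than one, which is again impossible.

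Now let $\ell\geq5$ be any other odd length, so that $N\geq8$ is even. By \eqref{vkappa} and the two cases above, $v(\kappa_{\ell'})\leq1/4$ for the length $\ell'$ of every edge. By \eqref{ends}, one of $u_0,u_\ell$ has valuation at most $1/2$, and at most $1/4$ if $N$ is a power of two.

On the other hand, the indices $k=N/2$ and $k=\ell-N/2$ lie strictly between $0$ and $\ell$ and have opposite parities. For both of them, by \eqref{fix} and the symmetry of $s$,
$$
s_k-1=\frac{2\cdot2\sin(N/2+3)\theta}{2\sin\theta\cdot2\sin2\theta}.
$$
By \eqref{cyclo}, the valuation of this number is at least $1$ if $N$ is not a power of two, and is $1-4/N\geq1/2$ if it is. By \eqref{edge} and \eqref{parity}, both $u_0$ and $u_\ell$ have valuation at least $1$ in the first case, and at least $1/2$ in the second. This contradicts the previous paragraph.
\end{proof}

\begin{lemma}\label{even}
No edge has even length.
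\end{lemma}
\begin{proof}
By Lemma \ref{odd}, each edge has a length $\ell$ for which $\ell+3$ is odd or equal to $4$. For two such lengths $\ell\neq\ell'$ we have
\begin{equation}\label{units}
v(\kappa_\ell)=v(\kappa_\ell-\kappa_{\ell'})=0 .
\end{equation}
Indeed, the first valuation is given by \eqref{vkappa}. For the second, write
$$
\kappa_\ell-\kappa_{\ell'}=\omega^{-1}(1-\omega\omega')(1-\omega/\omega'),
$$
where $\omega,\omega'$ are roots of unity of orders $\ell+3$ and $\ell'+3$. The orders of $\omega\omega'$ and $\omega/\omega'$ have an odd prime factor, so \eqref{cyclo} applies.

Suppose that $[j-b,j+b]$ is an edge, of length $\ell=2b$, and let $u_k,h_k$ be the numbers attached to it. Let $d\geq1$ be the least integer for which either $\xi_{j+d}\neq\xi_{j-d}$ or $\xi_{j+d}=\xi_{j-d}=0$. Then $d\geq b$. At an inner vertex $k$, the term $\xi_k$ and the length of one adjacent edge determine the length of the other. Moving outwards from $j$, we conclude that $j\pm d$ are vertices, and that the subdivision of $[j-d,j+d]$ into edges is symmetric about $j$. If $\xi_{j+d}\neq\xi_{j-d}$, the leading coefficient of their difference therefore has the form $\pm\kappa_{\ell_1}\kappa_{\ell_2}$, or $\kappa_{\ell_1}(\kappa_{\ell_2}-\kappa_{\ell_3})$ with $\ell_2\neq\ell_3$. So in this case \eqref{units} gives
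\begin{equation}\label{unit}
v\big(\lc(\xi_{j+d}-\xi_{j-d})\big)=0 .
\end{equation}

\emph{Case 1: $\xi_{j+d}\neq\xi_{j-d}$ and $d=b$.} Since $u_0,u_\ell$ are not both zero, the leading coefficient in \eqref{unit} is $u_\ell-u_0$. It lies in $2\OO$ by \eqref{parity}, a contradiction.

\emph{Case 2: $\xi_{j+d}\neq\xi_{j-d}$ and $d>b$.} Put $\rho_k=\phi_{j+k}-\phi_{j-k}$ and $\epsilon_k=\eta_{j+k}-\eta_{j-k}$. For $0<k<d$, each of $\xi$, $p$ and $g$ takes the same value at $j+k$ and $j-k$. Hence $\lc\epsilon_k\in\OO$ by \eqref{P}, and by \eqref{basic},
\begin{equation}\label{anti}
\rho_k\sim\frac{\xi_{j+k}}{1-\xi_{j+k}}\,\epsilon_k\qquad\mbox{and}\qquad\rho_{k-1}-2\rho_k+\rho_{k+1}=2\epsilon_k-\sigma\epsilon_k\sim2\epsilon_k .
\end{equation}
Reversing the sequence if necessary, we may assume $\rho_1\geq0$. The factor $\xi_{j+k}/(1-\xi_{j+k})$ is positive. So \eqref{anti} and induction give $0=\rho_0\leq\rho_1\leq\cdots\leq\rho_d$, and $\epsilon_k\geq0$ for $0<k<d$. Summing the second differences yields
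$$
\rho_d=d\rho_1+\sum_{k=1}^{d-1}(d-k)(2\epsilon_k-\sigma\epsilon_k).
$$
All summands are non-negative, so $\lc\rho_d$ is the sum of the leading coefficients of the summands of highest degree. The summand $d\rho_1$ does not contribute: if $\rho_1\neq0$, then $\deg\rho_1\leq\deg\rho_b<\deg\epsilon_b$, because $\xi_{j+b}$ has negative degree. Hence $\lc\rho_d\in2\OO$. But $\rho_d\sim\xi_{j+d}-\xi_{j-d}$, which contradicts \eqref{unit}.

\emph{Case 3: $\xi_{j+d}=\xi_{j-d}=0$.} Then $n=2j$, and $g$ is symmetric about $j$. Since $G_0=G_n$, the sequence $G$ is symmetric too, and hence constant on $[j-b,j+b]$. For $0\leq k\leq\ell$, the series $\delta_{j-b+k}\sim\phi_{j-b+k}/2$ has no exponent above $\mu$, and its coefficient of $e^{\mu t}$ is $u_k/2$. Applying \eqref{P} to the differences of these series shows that $u_0,\ldots,u_\ell$ are all congruent modulo $2\OO$.

Moreover $u_0=u_\ell$, so $u_k=u_{\ell-k}$ for all $k$ by the uniqueness of solutions of \eqref{three}. By \eqref{edge},
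$$
h_b=\tfrac12(u_{b-1}-2u_b+u_{b+1})=u_{b+1}-u_b\in2\OO .
$$
Hence $u_b=(s_b-1)h_b\in2\OO$, and so $u_0\in2\OO$. But $v(u_0)=0$ by \eqref{ends} and \eqref{units}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{hutch} gives (iii) $\Rightarrow$ (ii), and Theorem \ref{branden} gives (ii) $\Rightarrow$ (i). Assume (i). We have $n\geq2$, since every shorter positive sequence is a rescaling of $s^{(n)}$. After an algebraic rescaling, $a_0=a_n=1$. If there were no inner vertex, then $\hat a=\{1,\ldots,1\}$, and $a=s^{(n)}$ by Theorem \ref{bijection}. Hence \eqref{standing} holds. By Lemmas \ref{odd} and \ref{even} all edges have length one, and (iii) follows from Theorem \ref{interior}.
\end{proof}

\section{Applications and examples}\label{appl}
The iterates of a positive infinitely log-concave sequence may have zero entries. For instance, $\{1,1,1,1\}$ is mapped to the fixed point $\{1,0,0,1\}$. A \emph{block} of a non-negative sequence is a maximal run of consecutive positive entries, indexed from zero. Call a finite non-negative sequence \emph{terminal} if consecutive blocks are separated by at least two zeros, and each block is either real-rooted or a rescaling of some $s^{(\ell)}$.

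\begin{theorem}\label{algorithm}
Let $a$ be a finite sequence of real algebraic numbers. The following are equivalent.
\begin{itemize}
\item[(i)] $a$ is infinitely log-concave;
\item[(ii)] For some $m$, the sequences $a,\LL a,\ldots,\LL^ma$ are non-negative and $\LL^ma$ is terminal.
\end{itemize}
Consequently, infinite log-concavity of such sequences is decidable.
\end{theorem}
\begin{proof}
If the blocks of a sequence are separated by at least two zeros, then $\LL$ preserves the zeros and acts on each block separately. By Theorem \ref{branden} and \eqref{fix}, $\LL$ therefore maps terminal sequences to terminal sequences. This proves (ii) $\Rightarrow$ (i).

Assume (i). If an iterate $b$ has $b_k=0$, then $0\leq(\LL b)_k=-b_{k-1}b_{k+1}\leq0$. So no iterate has a single zero between two positive entries, and the supports of the iterates decrease. Once the support has become constant, each block is strictly infinitely log-concave. By Theorems \ref{main} and \ref{branden}, each block is then a rescaling of some $s^{(\ell)}$, or is real-rooted from some iterate on. This proves (ii).

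To decide (i), compute $a,\LL a,\LL^2a,\ldots$ until a negative entry or a terminal sequence appears. One of the two must occur. Both can be recognized by exact arithmetic with algebraic numbers: real-rootedness is tested by Sturm's theorem, and a block $b$ is a rescaling of $s^{(\ell)}$ if and only if $x_k(b)=x_k(s^{(\ell)})$ for all $k$.
\end{proof}

This solves Problem \ref{decide} for algebraic input. By Theorem \ref{main}(iii), the same proof works with ``$r_0$-factor log-concave'' in place of ``real-rooted''. The algorithm is then the one proposed in \cite{MeS}, applied block by block and up to rescaling. Algebraicity cannot be dropped from Theorems \ref{main} and \ref{algorithm}.

\begin{example}\label{boundary}
Let $n\geq3$, let $c=\{1,\ldots,1,1/2\}\in\CC_n$, and let $a=\Psi(c)$. Then $a$ is strictly infinitely log-concave, and its edges have lengths $n-1$ and $1$. So $a$ is not a rescaling of $s^{(n)}$, and by Theorem \ref{interior} none of its iterates is real-rooted. By Theorem \ref{main}, at least one of the nested radicals $a_1,\ldots,a_{n-1}$ is transcendental.
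\end{example}

Although membership in $\II_n$ is decidable for algebraic points, no fixed finite list of inequalities can replace the iteration.

\begin{proposition}
For $3\leq n<\infty$, the set $\II_n$ is not defined by a finite Boolean combination of polynomial inequalities with real algebraic coefficients.
\end{proposition}
\begin{proof}
Suppose that it is. Let $Y$ be the set of points of $\II_n$ that are neither interior points nor rescalings of $s^{(n)}$. Then $Y$ is defined by a first-order formula over the real algebraic numbers, and it is non-empty by Example \ref{boundary}. By Tarski's transfer principle, $Y$ contains an algebraic point. This contradicts Theorems \ref{main} and \ref{interior}.
\end{proof}

Our proof gives no explicit estimate of the number of iterations in Theorem \ref{algorithm}. Such an estimate would require a quantitative version of Sections \ref{mahler} and \ref{cong}.

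\begin{problem}
For integer sequences of a fixed length, is the number of iterations needed in Theorem \ref{algorithm} bounded by a polynomial in the number of digits of the input?
\end{problem}

\end{document}
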